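\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sa}{Sa}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\mathrm e}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}

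\title[Chowla's conjecture for the signs of Sali\'e sums]
{Chowla's conjecture for the signs of Sali\'e sums and of
Kloosterman sums to square moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11K16, 11N37}
\keywords{Sali\'e sums, Kloosterman sums, Gaussian periods,
sign patterns, Chowla's conjecture}

\begin{document}

\begin{abstract}
Let \(\Sa(c)\) be the normalized Sali\'e sum to an odd modulus \(c\).
We show that the signs of \(\Sa(1),\Sa(3),\Sa(5),\ldots\) form a normal
sequence: every pattern of length \(k\) has natural density \(2^{-k}\).
The same holds for Kloosterman sums to odd square moduli.  More
generally, we prove the analogue of Chowla's conjecture, to every
order, for the signs of Gaussian periods of even order and of
hyper-Kloosterman sums of even rank to square moduli.  The
correlations may be twisted by shifts of arbitrary multiplicative
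functions bounded by \(1\).  The proof uses multipliers with many
prime factors, a sieve estimate, and a count of sign vectors of real
polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Statement of the results}

Write \(\e(x)=\exp(2\pi\sqrt{-1}\,x)\).  For an odd positive integer
\(c\), the normalized Kloosterman and Sali\'e sums are
\[
  \Kl(c)=\frac1{\sqrt c}\sum_{\substack{x\bmod c\\(x,c)=1}}
     \e\!\left(\frac{x+\overline x}{c}\right),
  \qquad
  \Sa(c)=\frac1{\varepsilon_c\sqrt c}
     \sum_{\substack{x\bmod c\\(x,c)=1}}
     \left(\frac xc\right)\e\!\left(\frac{x+\overline x}{c}\right).
\]
Here \(x\overline x\equiv1\pmod c\), and \(\varepsilon_c\) is \(1\) or
\(\sqrt{-1}\) according as \(c\equiv1\) or \(3\pmod4\).  Both sums are
real, and their signs are expected to behave like independent coin
tosses as \(c\) varies.

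For a fixed prime modulus and a varying argument, the pseudorandomness
of the signs of Kloosterman sums was proved by Fouvry, Michel, Rivat
and S\'ark\"ozy~\cite{FMRS}.  For a varying modulus, El Abdalaoui,
Shparlinski and Steiner~\cite{ESS} proposed analogues of the
conjectures of Chowla and Sarnak.  The known results on signs in this
aspect treat one modulus at a time.  Fouvry and Michel~\cite{FM}
showed that Kloosterman sums take both signs on almost primes, and
Matom\"aki and Xi~\cite{MX} recently reached three prime factors.
Louvel~\cite{Louvel} evaluated the first moment of Sali\'e sums and
found a bias towards positive values; see also Dartyge and
Martin~\cite{DM}.  We know of no earlier result giving the joint
distribution of the signs at two or more neighbouring moduli, for
either family.  For comparison, the two-point Chowla conjecture for
the Liouville function was proved with logarithmic weights by
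Tao~\cite{Tao}, and its unweighted form is the subject of the recent
preprint~\cite{OpenAI}.

We determine the joint distribution, in natural density and for any
number of moduli, for Sali\'e sums and for Kloosterman sums to square
moduli.

\begin{theorem}\label{thm:main}
Let \(S(c)\) denote either \(\Sa(c)\) or \(\Kl(c^2)\).  For every
\(k\geq1\), every choice of \(\sigma_1,\ldots,\sigma_k\in\{+1,-1\}\)
and every \(X\geq100\), the number of odd \(c\leq X\) such that
\[
  \sgn S(c+2i)=\sigma_i\qquad(1\leq i\leq k)
\]
is
\[
  \frac{X}{2^{k+1}}
  +O_k\!\left(\frac{X}{(\log\log\log X)^{1/7}}\right).
\]
\end{theorem}

Both cases come from one correlation estimate.  For an even integer
\(d\geq2\) and an integer \(b\geq1\), define the Gaussian period
\[
  G_d(b;c)=\sum_{\substack{x\bmod c\\x^d\equiv1\bmod c}}
     \e\!\left(\frac{bx}{c}\right)
\]
and the hyper-Kloosterman sum
\[
  \Kl_d(c)=c^{-(d-1)/2}
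  \sum_{\substack{x_1,\ldots,x_d\bmod c\\x_1\cdots x_d\equiv1\bmod c}}
     \e\!\left(\frac{x_1+\cdots+x_d}{c}\right),
\]
so that \(\Kl_2=\Kl\).  Sali\'e's formula~\cite[Lemma~12.4]{IK} and
Lemma~\ref{lem:square} below give
\begin{equation}\label{eq:evaluations}
  \Sa(c)=G_2(2;c)\quad(c\text{ odd}),
  \qquad
  \Kl_d(c^2)=G_d(d;c^2)\quad((c,d)=1).
\end{equation}
Given also an integer \(r\geq1\), put
\begin{equation}\label{eq:def-s}
  s(n)=
  \begin{cases}
    \sgn G_d(b;n^r),&(n,d)=1,\\
    0,&(n,d)>1.
  \end{cases}
\end{equation}
By Lemma~\ref{lem:local}, \(s(n)=\pm1\) whenever \((n,d)=1\).

\begin{theorem}\label{thm:correlation}
Fix \(b,d,r\) as above, integers \(0\leq h_1<\cdots<h_k\), and a
nonempty set \(I\subseteq\{1,\ldots,k\}\).  For \(X\geq100\) and all
complex-valued multiplicative functions \(f_1,\ldots,f_k\) with
\(|f_i|\leq1\),
\[
  \sum_{n\leq X}\ \prod_{i\in I}s(n+h_i)\prod_{i=1}^kf_i(n+h_i)
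  \ll\frac{X}{(\log\log\log X)^{1/7}}.
\]
The implied constant depends only on \(b,d,r\) and the shifts.
\end{theorem}

No hypothesis of non-pretentiousness is imposed on the \(f_i\).  They
may, for instance, be Dirichlet characters or the M\"obius function.
The analogue of Sarnak's conjecture follows.

\begin{corollary}\label{cor:sarnak}
Let \(T\) be a homeomorphism of zero topological entropy of a compact
metric space \(Y\).  For every \(y\in Y\) and every continuous
\(g:Y\to\mathbb C\),
\[
  \sum_{n\leq X}s(n)g(T^ny)=o(X).
\]
\end{corollary}

Theorem~\ref{thm:correlation} also covers the Sali\'e sum with phase
\(mx+n\overline x\) when \(mn=a^2\) with \(a\geq1\).  Indeed, for
\((c,2mn)=1\) its normalized value is \((\frac nc)G_2(2a;c)\).  When
\(mn\) is not a square, that sum vanishes for almost all \(c\), and we
do not consider it.

Our results concern signs rather than values.  They do not settle the
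conjectures of~\cite{ESS}, which are about Kloosterman sums over all
moduli.  The proof needs the explicit shape~\eqref{eq:evaluations} of
the local factors, and this is not available for \(\Kl(c)\) at primes
dividing \(c\) exactly once.

\subsection{Main ideas of the proof}

By twisted multiplicativity, \(s(n)\) is a product of local signs, one
for each prime \(p\mid n\).  A sieve describes the joint distribution
of these signs for \(p\) up to a small power of \(X\).  The larger
primes are few, but any one of them can reverse the product, so they
cannot be discarded.  We show that they carry too little information
to cancel the randomness of the others.

Let \(F(n)\) be the summand in Theorem~\ref{thm:correlation}.  We
choose a set \(\calQ\) of \(N\) multipliers in \((Q,2Q]\), where \(Q\)
grows slowly with \(X\).  For a random integer \(u\), we compare the
\(N\) terms \(F(n_q)\) with \(n_q=\lceil u/q\rceil\).  The integers
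\begin{equation}\label{eq:intro-v}
  q(n_q+h_i)\qquad(q\in\calQ,\ 1\leq i\leq k)
\end{equation}
all lie within \(O(Q)\) of \(u\).  If the multipliers have unusually
many prime factors, then most of the integers~\eqref{eq:intro-v} fall
in a set of at most \(N/(\log Q)^4\) elements.  This is the mechanism
of Erd\H os's multiplication table theorem~\cite{Erdos}.  In
particular, the \(N\) terms share their large primes.

A shared prime does not contribute the same sign to each term, since
its local factor depends on \(q\).  However, that factor is the sign of
a short cosine sum.  By a theorem of Warren~\cite{Warren}, only
\(Q^{O(1)}\) functions of \(q\) arise in this way, however large the
prime is.  The total contribution of the uncontrolled primes and of the
\(f_i\) is therefore governed by a list of \(\exp(O(N/\log Q))\)
vectors.  On the other hand, the primes of intermediate size contribute
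a vector which is almost uniform on \(\{\pm1\}^N\).  By Hoeffding's
inequality, such a vector is very likely to be almost orthogonal to
every member of the list.

Dilating a correlation by multipliers and then applying a concentration
inequality goes back to Tao~\cite{Tao}, and composite multipliers were
used by Pilatte~\cite{Pilatte}.  A small set containing progressions
with many differences is an arithmetic Kakeya set in the sense
of~\cite{GR}; such sets are used to shorten a union bound in work of
Dahia~\cite{Dahia}.  Exploiting the local factors of sums over roots of
congruences is due to Hooley~\cite{Hooley}.

\subsection{Organization of the paper}
Section~\ref{sec:local} describes the local factors and counts their
sign vectors.  The multipliers are constructed in
Section~\ref{sec:multipliers}.  Section~\ref{sec:middle} treats the
primes of intermediate size, and Section~\ref{sec:union} treats all the
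other primes.  The three results stated above are deduced in
Section~\ref{sec:proof}.

Throughout, \(p\) is a prime, \(\om(n)\) is the number of distinct prime
factors of \(n\), and \(\E\) denotes an average over a finite set.  The
parameters \(b,d,r,k,h_1,\ldots,h_k\) are fixed.  Implied constants, and
the meaning of ``sufficiently large'', may depend on them but not on
the \(f_i\).

\section{Local factors and their sign vectors}\label{sec:local}

\subsection{Twisted multiplicativity}

The second identity in~\eqref{eq:evaluations} is
classical~\cite{Smith}.  We include the short proof.

\begin{lemma}\label{lem:square}
If \((c,d)=1\), then \(\Kl_d(c^2)=G_d(d;c^2)\).
\end{lemma}

\begin{proof}
Let \(y_1+\cdots+y_d\equiv0\pmod c\).  The substitution
\(x_l\mapsto x_l(1+cy_l)\) permutes the solutions of
\(x_1\cdots x_d\equiv1\pmod{c^2}\) and multiplies the summand by
\(\e(\sum_lx_ly_l/c)\).  After averaging over all such \(y_l\), only the
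solutions with \(x_1\equiv\cdots\equiv x_d\pmod c\) remain.  By Hensel's
lemma, their common residue lifts to a unique \(x\bmod c^2\) with
\(x^d\equiv1\pmod{c^2}\).  The remaining solutions attached to \(x\) are
\(x_l=x(1+cy_l)\) with \(\sum_ly_l\equiv0\pmod c\).  There are
\(c^{d-1}\) of them, and each has \(\sum_lx_l\equiv dx\pmod{c^2}\).
\end{proof}

For \(x\in\mathbb Q_p\), let \(\{x\}_p\) be the element of
\(\mathbb Z[1/p]\cap[0,1)\) such that \(x-\{x\}_p\in\mathbb Z_p\).
For \(p\nmid d\), let \(\mu_p\) be the group of \(d\)th roots of unity
in \(\mathbb Z_p\).  It has order \((d,p-1)\) and contains \(-1\).
Define
\[
  \kappa_p(x)=\sgn\sum_{\zeta\in\mu_p}\cos\bigl(2\pi\{\zeta x\}_p\bigr)
  \qquad(x\in\mathbb Q_p).
\]
For \(p\mid d\), let \(\kappa_p\) be identically \(1\).  In both cases,
\(\kappa_p(x)\) depends only on \(x\) modulo \(\mathbb Z_p\), and it
equals \(1\) for \(x\in\mathbb Z_p\).

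\begin{lemma}\label{lem:local}
Each \(\kappa_p\) takes values in \(\{+1,-1\}\), and
\begin{equation}\label{eq:product}
  s(n)=\one_{(n,d)=1}\prod_p\kappa_p(b/n^r)\qquad(n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Let \(p\nmid d\).  Since \(-1\in\mu_p\), the cosine sum equals
\(\sum_{\zeta}\e(\{\zeta x\}_p)\).  Its terms are roots of unity of
\(p\)-power order, so each is congruent to \(1\) modulo the prime above
\(p\) in the field that they generate.  The number of terms lies
between \(1\) and \(p-1\).  Hence the sum is not zero.

Now let \((n,d)=1\).  By Hensel's lemma and the Chinese remainder
theorem, the solutions of \(x^d\equiv1\pmod{n^r}\) correspond
bijectively to the tuples \((\zeta_p)_{p\mid n}\) with
\(\zeta_p\in\mu_p\).  Every rational number \(y\) satisfies
\(y\equiv\sum_p\{y\}_p\pmod1\), and therefore
\[
  G_d(b;n^r)
  =\prod_{p\mid n}\ \sum_{\zeta\in\mu_p}\e\bigl(\{\zeta b/n^r\}_p\bigr).
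\]
Taking signs gives~\eqref{eq:product}.
\end{proof}

\subsection{Counting sign vectors}

We use Warren's theorem~\cite[Theorem~3]{Warren} in the following form.
If \(M\geq m\), then \(M\) real polynomials in \(m\) variables, of degree
at most \(\Delta\), take at most \((4e\Delta M/m)^m\) sign vectors in
\(\{\pm1\}^M\).

\begin{lemma}\label{lem:patterns}
Let \(Q\geq d\) be an integer.  As \(p\) runs over all primes and \(x\)
runs over \(\mathbb Q_p\), the vector
\[
  \bigl(\kappa_p(q^rx)\bigr)_{1\leq q\leq2Q}
\]
takes at most \(Q^{O(1)}\) values.
\end{lemma}

\begin{proof}
The primes dividing \(d\) give a single vector.  Otherwise, write
\(\mu_p=\{\zeta_1,\ldots,\zeta_m\}\), where \(m\leq d\), and put
\(y_l=\cos(2\pi\{\zeta_lx\}_p)\).  Let \(T_j\) be the Chebyshev
polynomial defined by \(T_j(\cos\theta)=\cos j\theta\).  Since
\(\{jx\}_p\equiv j\{x\}_p\pmod1\) for every integer \(j\),
\[
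  \kappa_p(q^rx)=\sgn\bigl(T_{q^r}(y_1)+\cdots+T_{q^r}(y_m)\bigr).
\]
For a given \(m\), these \(2Q\) polynomials do not depend on \(p\) or
\(x\), and their degrees are at most \((2Q)^r\).  By
Lemma~\ref{lem:local}, none of the signs is zero.  Apply Warren's
theorem and sum over \(m\leq d\).
\end{proof}

\section{Multipliers with many prime factors}\label{sec:multipliers}

From now on, \(X\) is a sufficiently large integer.  Put
\begin{equation}\label{eq:Q}
  Q=\bigl\lfloor(\log\log X)^{1/(2r+3)}\bigr\rfloor,
  \qquad \calL=\log Q,\qquad \ell=\log\calL,
\end{equation}
and
\begin{equation}\label{eq:parameters}
  W=2Q(h_k+1),\qquad P=\prod_{p\leq2Q}p,\qquad
  D=P^{2Q},\qquad z=X^{1/Q^3}.
\end{equation}
Then \(\calL\asymp\log\log\log X\).  Moreover \(\log D\ll Q^2\), so
that \(D=X^{o(1)}\).

\subsection{A thin set containing most multiples}

Let \(A=e^{12}\) and \(K=\lfloor A\ell\rfloor\).  Write \(\om^*(v)\) for
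the number of primes \(p\leq2Q\) dividing \(v\), and define
\[
  \calQ=\{Q<q\leq2Q:\om(q)=K\},\qquad N=\#\calQ,
\]
\[
  \calV=\{v\in\mathbb Z:\om^*(v)\geq K+\ell/2\}.
\]
The set \(\calV\) is periodic modulo \(P\).  So is the set
\(\{m:qm\notin\calV\}\), for each \(q\in\calQ\).

\begin{lemma}\label{lem:multipliers}
We have \(Q^{1/2}\leq N\leq Q\).  The density of \(\calV\) is
\(O(\calL^{-5}N/Q)\).  Uniformly for \(q\in\calQ\), the density of
\(\{m:qm\notin\calV\}\) is \(O(\calL^{-1/7})\).
\end{lemma}

\begin{proof}
The Sathe--Selberg theorem~\cite[Chapter~II.6]{Tenenbaum} states that,
uniformly for \(1\leq j\leq A\log\log x\), the number of \(n\leq x\)
with \(\om(n)=j\) is
\[
  \frac{x}{\log x}\frac{(\log\log x)^{j-1}}{(j-1)!}
  \left\{\lambda\!\left(\frac{j-1}{\log\log x}\right)+o(1)\right\}
\]
as \(x\to\infty\).  Here \(\lambda\) is continuous and positive on
\([0,\infty)\).  Take \(j=K\), with \(x=Q\) and with \(x=2Q\).  Since
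\((\log\log2Q)^{K-1}\sim\ell^{K-1}\), subtraction and Stirling's formula
give
\begin{equation}\label{eq:N}
  N\sim\lambda(A)\frac{Q}{\calL}\frac{\ell^{K-1}}{(K-1)!}
  \gg Q\calL^{A-1}A^{-K}\ell^{-1/2}.
\end{equation}
As \(A^{-K}\geq\calL^{-12A}\), this proves the first assertion.

Averaging \(A^{\om^*(v)}\) over a period and using Mertens' theorem, we
find that the density of \(\calV\) is at most
\[
  A^{-K-\ell/2}\prod_{p\leq2Q}\left(1+\frac{A-1}{p}\right)
  \ll A^{-K}\calL^{-6}\calL^{A-1}.
\]
By~\eqref{eq:N}, this is \(O(\calL^{-5}N/Q)\).

Finally, \(qm\notin\calV\) means that \(m\) is divisible by fewer than
\(\ell/2\) of the primes \(p\leq2Q\) with \(p\nmid q\).  The density of
such \(m\) is at most
\[
  2^{\ell/2}\prod_{\substack{p\leq2Q\\p\nmid q}}
     \left(1-\frac1{2p}\right)
  \ll\calL^{-(1-\log2)/2}\frac{q}{\varphi(q)}
  \ll\calL^{-1/7},
\]
because \(q/\varphi(q)\ll\ell\) and \((1-\log2)/2>1/7\).
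\end{proof}

\subsection{Averaging over the multipliers}

For \(1\leq u\leq2QX\) and \(q\in\calQ\), put
\[
  n_q(u)=\lceil u/q\rceil,\qquad
  w_q(u)=\frac Qq\,\one_{u\leq qX}\in[0,1].
\]
As \(u\) runs over \([1,qX]\), the function \(n_q(u)\) takes each value
in \([1,X]\) exactly \(q\) times.  Thus every function \(F\) satisfies
\begin{equation}\label{eq:average}
  \frac1X\sum_{n\leq X}F(n)
  =\frac2N\,\E_{u\leq2QX}\sum_{q\in\calQ}w_q(u)F\bigl(n_q(u)\bigr).
\end{equation}

By a \emph{cell} we mean the intersection of a residue class modulo
\(D\) with one of the intervals \(((j-1)X,jX]\), where
\(1\leq j\leq2Q\).  The cells partition the integers in \([1,2QX]\), and
each has at least \(X^{3/4}\) elements.  The weights \(w_q\) are constant
on each cell.  Define \(t_{q,i}\) by
\begin{equation}\label{eq:offsets}
  q\bigl(n_q(u)+h_i\bigr)=u+t_{q,i}.
\end{equation}
Then \(0\leq t_{q,i}<W\), and for each \(q\) the numbers
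\(t_{q,1},\ldots,t_{q,k}\) are distinct.  They depend on \(u\) only
through its residue modulo \(q\).  Every \(q\in\calQ\) divides \(P^Q\),
and hence \(D\), so the \(t_{q,i}\) are also constant on each cell.

\section{Independence from primes of intermediate size}\label{sec:middle}

Let \(\calM\) be the set of primes in \((W,z]\).  For \(q\in\calQ\),
define
\begin{equation}\label{eq:xi}
  \xi_q(u)=\prod_{i\in I}\
  \prod_{\substack{p\in\calM\\p\,\|\,u+t_{q,i}}}
  \kappa_p\!\left(\frac{q^rb}{(u+t_{q,i})^r}\right).
\end{equation}
Here \(p\,\|\,v\) means that \(p\mid v\) and \(p^2\nmid v\).

\begin{proposition}\label{prop:independence}
Let \(\calU\) be a cell, and let
\((\sigma_q)\in\{\pm1\}^{\calQ}\).  The proportion of \(u\in\calU\) for
which \(\xi_q(u)=\sigma_q\) for every \(q\in\calQ\) is at most
\(2^{1-N}\).
\end{proposition}

\subsection{The contribution of one prime}

Fix the cell \(\calU\), and with it the numbers \(t_{q,i}\).  Fix also a
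nonempty set \(\calS\subseteq\calQ\).  For \(0\leq t<W\), put
\[
  \calS_t=\{q\in\calS:t_{q,i}=t\text{ for some }i\in I\}.
\]
At least one of these sets is nonempty, since \(I\) is nonempty.  For
\(p\in\calM\), let \(E_p\) be the set of all integers \(u\) such that,
for some \(0\leq t<W\),
\[
  p\,\|\,u+t
  \qquad\text{and}\qquad
  \prod_{q\in\calS_t}\kappa_p\!\left(\frac{q^rb}{(u+t)^r}\right)=-1.
\]
This is a union of residue classes modulo \(p^{r+1}\), and its density
\(\delta_p\) is at most \(W/p\).  A prime \(p>W\) divides at most one of
the integers \(u+t\).  Consequently, for \(u\in\calU\),
\begin{equation}\label{eq:parity}
  \prod_{q\in\calS}\xi_q(u)=(-1)^{Z(u)},
  \qquad Z(u)=\#\{p\in\calM:u\in E_p\}.
\end{equation}

\begin{lemma}\label{lem:one-prime}
If \(Q^{2r+1}<p\leq z\) and \(p\equiv-1\pmod d\), then
\[
  \frac{1}{Q^{2r}p}\ll\delta_p\leq\frac12,
\]
uniformly in \(\calU\) and \(\calS\).
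\end{lemma}

\begin{proof}
Since \(Q\) is large, we have \(p\geq2W\), which gives the upper bound,
and \(p\nmid br\).  The congruence on \(p\) gives \((d,p-1)=2\), so that
\[
  \kappa_p(x)=\sgn\cos\bigl(2\pi\{x\}_p\bigr).
\]
Choose \(t\) with \(\calS_t\) nonempty, and let \(M=(\max\calS_t)^r\).
Then \(2\leq M\leq(2Q)^r\).  The interval
\[
  J=\left(\frac1{4M},\frac1{4(M-1)}\right)
\]
has length \(|J|\gg Q^{-2r}\).  For \(\theta\in J\), we have
\(\cos(2\pi M\theta)<0\), whereas \(\cos(2\pi m\theta)>0\) for every
integer \(1\leq m<M\).  Hence
\begin{equation}\label{eq:negative}
  \prod_{q\in\calS_t}\sgn\cos(2\pi q^r\theta)=-1
  \qquad(\theta\in J).
\end{equation}

Write \(u+t=px\), with \(x\) uniformly distributed among the units
modulo \(p^r\), and put \(\theta=\{bx^{-r}/p^r\}_p\).  If \(r=1\), then
\(\theta\) is uniform on \(\{1/p,\ldots,(p-1)/p\}\).  If \(r\geq2\),
then replacing \(x\) by \(x(1+yp^{r-1})\) subtracts
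\(\{rbx^{-r}y/p\}_p\) from \(\theta\) modulo \(1\).  The distribution of
\(\theta\) is then invariant under translation by \(1/p\).  In either
case, \(\theta\in J\) with probability at least
\(|J|-1/p\geq|J|/2\).  By~\eqref{eq:negative},
\[
  \delta_p\geq\frac{p-1}{p^2}\cdot\frac{|J|}{2}.
  \qedhere
\]
\end{proof}

\subsection{A sieve estimate}

The next lemma is a form of the fundamental lemma of the Kubilius
model~\cite{Kubilius}.  We prove it by the block truncation used in the
Brun--Hooley sieve~\cite{FH}.

\begin{lemma}\label{lem:sieve}
Uniformly in \(\calU\) and \(\calS\),
\[
  \E_{u\in\calU}(-1)^{Z(u)}
  =\prod_{p\in\calM}(1-2\delta_p)+O\bigl(e^{-Q^2}\bigr).
\]
\end{lemma}

\begin{proof}
For \(j\geq1\), put
\[
  \calM_j=\calM\cap\bigl(z^{2^{-j}},z^{2^{1-j}}\bigr],\qquad
  Z_j(u)=\#\{p\in\calM_j:u\in E_p\}.
\]
Only finitely many \(\calM_j\) are nonempty.  Mertens' theorem gives
\[
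  \lambda_j:=\sum_{p\in\calM_j}\delta_p\ll W\ll Q,
\]
uniformly in \(j\).  Set \(m_j=jQ^2\) and
\[
  B_j=\sum_{0\leq m<m_j}(-2)^m\binom{Z_j}{m},
  \qquad R_j=2^{m_j}\binom{Z_j}{m_j}.
\]
Apply Taylor's formula to \((1-x)^{Z_j}\) on \([0,2]\), where
\(|1-x|\leq1\).  This gives \(|(-1)^{Z_j}-B_j|\leq R_j\), and therefore
\begin{equation}\label{eq:sandwich}
  \Bigl|(-1)^Z-\prod_jB_j\Bigr|\leq\prod_j(1+R_j)-1.
\end{equation}

Each of \(\prod_jB_j\) and \(\prod_j(1+R_j)\) expands as
\[
  \sum_a\gamma_a\prod_{p\mid a}\one_{E_p}(u),
  \qquad |\gamma_a|\leq2^{\om(a)}\leq a.
\]
Here \(a\) runs over square-free products of primes of \(\calM\), with
at most \(m_j\) factors from \(\calM_j\).  In particular,
\[
  a\leq\prod_{j\geq1}z^{2^{1-j}m_j}=z^{4Q^2}=X^{4/Q}.
\]
Such an \(a\) is coprime to \(D\), because \(W\geq2Q\).  Since \(\calU\)
is an arithmetic progression with difference \(D\),
\[
  \E_{u\in\calU}\prod_{p\mid a}\one_{E_p}(u)
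  =\prod_{p\mid a}\delta_p+O\bigl(a^{r+1}X^{-3/4}\bigr).
\]
After multiplication by \(\gamma_a\), these errors sum to
\(O(X^{-1/2})\).

Let \(\E'\) denote expectation in the model where the \(E_p\) are
independent events of probabilities \(\delta_p\).  We have shown that
each of the two products has the same mean over \(\calU\) as in the
model, up to \(O(X^{-1/2})\).  The inequality~\eqref{eq:sandwich} holds
in both settings, so
\[
  \bigl|\E_{u\in\calU}(-1)^Z-\E'(-1)^Z\bigr|
  \leq2\Bigl(\prod_j(1+\E'R_j)-1\Bigr)+O(X^{-1/2}).
\]
For sufficiently large \(Q\),
\[
  \E'R_j\leq\frac{(2\lambda_j)^{m_j}}{m_j!}
  \leq\left(\frac{2e\lambda_j}{m_j}\right)^{m_j}\leq e^{-jQ^2}.
\]
The difference of the two means is therefore \(O(e^{-Q^2})\).  Finally,
\(\E'(-1)^Z=\prod_{p\in\calM}(1-2\delta_p)\).
\end{proof}

\subsection{The joint distribution}

\begin{proof}[Proof of Proposition~\ref{prop:independence}]
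By Mertens' theorem for the fixed modulus \(d\), together
with~\eqref{eq:Q} and~\eqref{eq:parameters},
\[
  \sum_{\substack{Q^{2r+1}<p\leq z\\p\equiv-1\bmod d}}\frac1p
  \gg\log\log X\geq Q^{2r+3}.
\]
Use Lemma~\ref{lem:one-prime} at these primes, and the bound
\(|1-2\delta_p|\leq1\) at all the others.  This gives
\[
  \prod_{p\in\calM}|1-2\delta_p|\leq\exp(-c_0Q^3)
\]
with a constant \(c_0>0\).  By~\eqref{eq:parity} and
Lemma~\ref{lem:sieve}, every nonempty \(\calS\subseteq\calQ\) satisfies
\[
  \Bigl|\E_{u\in\calU}\prod_{q\in\calS}\xi_q(u)\Bigr|
  \leq2^{-Q}\leq2^{-N}.
\]
The proportion in the proposition equals
\[
  2^{-N}\sum_{\calS\subseteq\calQ}\
  \E_{u\in\calU}\prod_{q\in\calS}\sigma_q\xi_q(u).
\]
The empty set contributes \(1\) to this sum, and the other sets
together contribute at most \(1\).
\end{proof}

\section{The remaining primes and a union bound}\label{sec:union}

For \(i\in I\), we may multiply \(f_i\) by the principal character
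modulo \(d\) without changing the sum in
Theorem~\ref{thm:correlation}.  After doing so, \eqref{eq:product}
shows that its summand is
\begin{equation}\label{eq:F}
  F(n)=\prod_{i=1}^kf_i(n+h_i)\
  \prod_{i\in I}\prod_p\kappa_p\!\left(\frac{b}{(n+h_i)^r}\right).
\end{equation}

\subsection{Exceptional terms and exceptional cells}

For \(v\geq1\), let \(\calR(v)\) be the set of primes \(p\mid v\) such
that \(p\notin\calM\) or \(p^2\mid v\).  Write \(\nu(v)=\#\calR(v)\).
We call a pair \((u,q)\) \emph{good} if the following conditions hold
for every \(1\leq i\leq k\):
\begin{enumerate}
\item[(a)] \(u+t_{q,i}\in\calV\);
\item[(b)] \(p^Q\nmid n_q(u)+h_i\) for every \(p\leq2Q\);
\item[(c)] \(\nu(u+t_{q,i})\leq2\calL^2\).
\end{enumerate}
The set
\[
  \calT=\{0\leq t<W:u+t\in\calV\}
\]
depends only on the cell containing \(u\), since \(P\mid D\).  We call
that cell \emph{sparse} if \(\#\calT\leq N\calL^{-4}\).

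\begin{lemma}\label{lem:exceptions}
Let \(u\) be uniformly distributed on the integers in \([1,2QX]\).  For
each \(q\in\calQ\), the pair \((u,q)\) is good with probability
\(1-O(\calL^{-1/7})\).  The cell containing \(u\) is sparse with
probability \(1-O(\calL^{-1})\).
\end{lemma}

\begin{proof}
Fix \(q\) and \(i\).  The integer \(m=n_q(u)+h_i\) lies in \([1,3X]\)
and takes any given value with probability at most \(1/X\).
By~\eqref{eq:offsets}, \(u+t_{q,i}=qm\).  Since \(P\leq X\),
Lemma~\ref{lem:multipliers} shows that (a) fails with probability
\(O(\calL^{-1/7})\).  Condition (b) fails with probability
\(O(Q2^{-Q})\).

For (c), Mertens' theorem and the choice of \(z\) give
\[
  \frac1{3X}\sum_{m\leq3X}\nu(m)
  \leq\sum_{p\leq W}\frac1p+\sum_{z<p\leq3X}\frac1p+\sum_p\frac1{p^2}
  \ll\calL.
\]
Thus \(\nu(m)\leq\calL^2\) with probability \(1-O(\calL^{-1})\).  No
prime factor of \(q\) exceeds \(W\), so \(\nu(qm)\leq K+\nu(m)\).  As
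\(K\leq\calL^2\), the first assertion follows.

By Lemma~\ref{lem:multipliers}, the mean of \(\#\calT\) is
\(O(W\calL^{-5}N/Q)=O(N\calL^{-5})\).  Markov's inequality gives the
second assertion.
\end{proof}

\subsection{Cancellation on a sparse cell}

Put
\[
  \Sigma(u)=\sum_{\substack{q\in\calQ\\(u,q)\text{ good}}}
     w_q(u)F\bigl(n_q(u)\bigr),
\]
so that \(|\Sigma(u)|\leq N\).

\begin{lemma}\label{lem:list}
Let \(\calU\) be a sparse cell.  There is a set \(\calA\) of vectors
\((a_q)_{q\in\calQ}\), with
\[
  |a_q|\leq2^{k/2},\qquad \log\#\calA\ll N/\calL,
\]
such that, for every \(u\in\calU\),
\[
  |\Sigma(u)|\leq
  \max_{(a_q)\in\calA}\Bigl|\sum_{q\in\calQ}a_q\xi_q(u)\Bigr|.
\]
\end{lemma}

\begin{proof}
On \(\calU\), the integer \(n_q(u)+h_i=(u+t_{q,i})/q\) is constant
modulo \(D/q\), and hence modulo \(P^Q\).  Conditions (a) and (b) are
therefore independent of \(u\in\calU\).  Let \(\calQ'\) be the set of
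\(q\in\calQ\) which satisfy both of them for every \(i\).

Write \(v^\sharp\) for the largest divisor of \(v\) coprime to \(P\).
For \(q\in\calQ'\), we have \(t_{q,i}\in\calT\) and
\[
  n_q(u)+h_i=m_{q,i}\,(u+t_{q,i})^\sharp,
\]
where all prime factors of \(m_{q,i}\) divide \(P\).  By (b), the
integer \(m_{q,i}\) is constant on \(\calU\).  So is
\[
  c_q=w_q(u)\prod_{i=1}^kf_i(m_{q,i}),
\]
and \(|c_q|\leq1\).

For \(t\in\calT\) with \(\nu(u+t)\leq2\calL^2\), define
\[
  y_{i,t}=f_i\bigl((u+t)^\sharp\bigr),\qquad
  \rho_t(q)=\prod_{p\in\calR(u+t)}
     \kappa_p\!\left(\frac{q^rb}{(u+t)^r}\right).
\]
For the other \(t\in\calT\), put \(y_{i,t}=0\) and \(\rho_t(q)=1\).
By~\eqref{eq:offsets},
\[
  \kappa_p\!\left(\frac{b}{(n_q(u)+h_i)^r}\right)
  =\kappa_p\!\left(\frac{q^rb}{(u+t_{q,i})^r}\right),
\]
and the right side is \(1\) unless \(p\mid u+t_{q,i}\).  Comparing
\eqref{eq:F} with~\eqref{eq:xi}, we obtain
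\begin{equation}\label{eq:decomposition}
  \Sigma(u)=\sum_{q\in\calQ'}\xi_q(u)\,c_q
  \prod_{i=1}^ky_{i,t_{q,i}}\prod_{i\in I}\rho_{t_{q,i}}(q).
\end{equation}

The quantities \(y_{i,t}\) and \(\rho_t\) depend on \(u\), and we now
maximize over them.  Each function \(\rho_t\) on \(\calQ\) is a product
of at most \(2\calL^2\) of the vectors counted in
Lemma~\ref{lem:patterns}.  It therefore belongs to a set \(\Psi\),
independent of \(u\) and \(t\), with \(\log\#\Psi\ll\calL^3\).

Each \(y_{i,t}\) lies in the square with vertices
\(\pm1\pm\sqrt{-1}\).  For a fixed \(i\), the right side
of~\eqref{eq:decomposition} is linear in \((y_{i,t})_{t\in\calT}\), so
its absolute value is convex in these variables.  Treating
\(i=1,\ldots,k\) in turn, we can replace every \(y_{i,t}\) by a vertex
of the square without decreasing that absolute value.

Let \(\calA\) consist of the coefficient vectors
in~\eqref{eq:decomposition}, extended by zero outside \(\calQ'\), for
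all choices of vertices \(y_{i,t}\) and of \(\rho_t\in\Psi\).  Their
entries are bounded by \(2^{k/2}\), and
\[
  \log\#\calA\leq\#\calT\cdot\log\bigl(4^k\#\Psi\bigr)
  \ll N\calL^{-4}\calL^3.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cell}
For every sparse cell \(\calU\),
\[
  \E_{u\in\calU}|\Sigma(u)|\ll N\calL^{-1/4}.
\]
\end{proposition}

\begin{proof}
Fix \((a_q)\in\calA\).  Hoeffding's inequality~\cite{Hoeffding}, applied
to the real and imaginary parts, shows that the proportion of
\((\sigma_q)\in\{\pm1\}^{\calQ}\) with \(|\sum_qa_q\sigma_q|>V\) is at
most
\[
  4\exp\!\left(-\frac{V^2}{2^{k+2}N}\right)\qquad(V>0).
\]
Take \(V=N\calL^{-1/4}\).  By Proposition~\ref{prop:independence} and
Lemma~\ref{lem:list}, the proportion of \(u\in\calU\) with
\(|\Sigma(u)|>V\) is at most
\[
  8\,\#\calA\,\exp\!\left(-\frac{N}{2^{k+2}\calL^{1/2}}\right)
  \leq8\exp\!\left(-\frac{N}{2^{k+3}\calL^{1/2}}\right).
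\]
Since \(N\geq Q^{1/2}\), this is \(O(\calL^{-1})\).  For these \(u\) we
use the bound \(|\Sigma(u)|\leq N\).
\end{proof}

\section{Completion of the proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
We may assume that \(X\) is a sufficiently large integer.
Apply~\eqref{eq:average} to the function~\eqref{eq:F}.  By
Lemma~\ref{lem:exceptions}, the pairs which are not good contribute
\(O(\calL^{-1/7})\), and the cells which are not sparse contribute
\(O(\calL^{-1})\).  By Proposition~\ref{prop:cell}, the remaining terms
contribute \(O(\calL^{-1/4})\).  Hence
\[
  \sum_{n\leq X}F(n)\ll X\calL^{-1/7},
\]
and \(\calL\asymp\log\log\log X\) by~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In~\eqref{eq:def-s}, take \(d=b=2\), with \(r=1\) for the Sali\'e sum
and \(r=2\) for the Kloosterman sum.  By~\eqref{eq:evaluations} and
Lemma~\ref{lem:local}, we have \(\sgn S(c)=s(c)=\pm1\) for every odd
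\(c\).  The required count is therefore
\[
  2^{-k}\sum_{\substack{c\leq X\\c\text{ odd}}}\
  \prod_{i=1}^k\bigl(1+\sigma_is(c+2i)\bigr).
\]
On expanding the product, the constant term gives \(X/2^{k+1}+O(1)\).
In every other term the restriction to odd \(c\) can be dropped, since
\(s\) vanishes at even integers.  Theorem~\ref{thm:correlation}, with
\(h_i=2i\) and \(f_i=1\), bounds these terms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sarnak}]
The function \(s^2\) is the principal character modulo \(d\).
Theorem~\ref{thm:correlation} therefore gives
\[
  \sum_{n\leq X}s(n+h_1)^{a_1}\cdots s(n+h_k)^{a_k}=o(X)
\]
for all \(0\leq h_1<\cdots<h_k\) and all exponents \(a_i\in\{1,2\}\)
which are not all equal to \(2\).  El Abdalaoui, Ku{\l}aga-Przymus,
Lema\'nczyk and de la Rue~\cite{AKLR} proved that every sequence with
values in \(\{-1,0,1\}\) having this property is orthogonal to every
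system of zero topological entropy, in the sense of the corollary.
\end{proof}

\end{document}
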